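\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\wt}{\widetilde}
\begin{document}
\title{Janossy Densities of Determinantal Ensembles.\\ A Proof by Subtraction.
\footnote{keywords and phrases: biorthogonal ensembles, Janossy densities,
resolvent kernel, coupled random matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borodin and Soshnikov that the Janossy
kernel of a biorthogonal ensemble on a set $I$ is obtained by
biorthogonalizing on the complement of $I$. The two operators in the theorem
are determined by two systems of linear equations, and subtracting one term
from both sides turns the first system into the second. This gives the
existence of the resolvent and its kernel at once. The same step proves the
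extension to coupled ensembles due to Soshnikov and Harnad.
\end{abstract}

\section{Introduction}

Let $(X,\mu)$ be a measure space, and let $n$ particles in $X$ be distributed
according to
\begin{equation}
\label{density}
const\cdot\det(\phi_j(x_k))_{j,k=1}^n\,\det(\psi_j(x_k))_{j,k=1}^n\,
\mu(dx_1)\cdots\mu(dx_n),
\end{equation}
where $\phi_j,\psi_j\in L^2(X,\mu)$ may be complex-valued. Denote the span of
the $\phi_j$ by $\Phi$ and the span of the $\psi_j$ by $\Psi$. Choose bases
$\{\xi_j\}$ of $\Phi$ and $\{\eta_j\}$ of $\Psi$ with
$\int_X\xi_j\eta_k\,d\mu=\delta_{jk}$. By \cite{B}, \cite{TW}, the correlation
functions of (\ref{density}) are the determinants $\det(K(x_i,x_j))$, where
$$
K(x,y)=\sum_{j=1}^n\xi_j(x)\eta_j(y).
$$

For a measurable set $I\subset X$, the Janossy density
$\mathcal J_{k,I}(x_1,\dots,x_k)$ is the density of the event that $I$
contains particles at $x_1,\dots,x_k$ and no others. Let $K_I$ be the operator
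in $L^2(I,\mu)$ with kernel $K(x,y)$. When $Id-K_I$ is invertible, one has
(see \cite{DVJ}, \cite{BO})
$$
\mathcal J_{k,I}(x_1,\dots,x_k)=\det(Id-K_I)\,\det(L_I(x_i,x_j))_{i,j=1}^k,
\qquad L_I=K_I(Id-K_I)^{-1}.
$$
These facts explain the interest of $L_I$, but our proofs do not use them.

The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[Borodin and Soshnikov \cite{BS}]
\label{main}
Suppose that $\{\wt\xi_j\}$ and $\{\wt\eta_j\}$ are bases of $\Phi$ and $\Psi$
with $\int_{X\setminus I}\wt\xi_j\wt\eta_k\,d\mu=\delta_{jk}$. Then $Id-K_I$
is invertible, and $L_I$ is the operator $\wt K_I$ in $L^2(I,\mu)$ with kernel
$$
\wt K(x,y)=\sum_{j=1}^n\wt\xi_j(x)\wt\eta_j(y).
$$
\end{theorem}

For example, take $X\subset\mathbb R$ and $\phi_j=\psi_j=x^{j-1}$, which is
the $\beta=2$ polynomial ensemble. Then $K$ and $\wt K$ are the
Christoffel--Darboux kernels of the measures $\mu$ and $\mu|_{X\setminus I}$.

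There are two proofs in \cite{BS}. The first treats polynomial ensembles by a
Riemann--Hilbert problem. The second is general: it restricts $K_I$ and
$\wt K_I$ to their common range and computes their matrices, using the
expression for $\wt K$ through an inverse Gram matrix. Soshnikov \cite{S}
extended the theorem to ensembles with several coupled levels, and Harnad
\cite{H} gave a much shorter proof of that extension, based on four identities
for compositions of kernels.

Harnad's argument, specialized to one level, is the simplest earlier proof
known to us and the closest to ours. Writing $\chi$ for indicator functions,
it reads
\begin{equation}
\label{harnad}
K\chi_I\wt K=K\wt K-K\chi_{X\setminus I}\wt K=\wt K-K.
\end{equation}
The two compositions in the middle are evaluated by the reproducing property
of $K$ on $\Phi$ and that of the transpose of $\wt K$ on $\Psi$. The outcome
is that $Id+\wt K_I$ is a right inverse of $Id-K_I$. To know that the
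resolvent exists, one adds either the mirror image of (\ref{harnad}) or the
Fredholm alternative.

Like \cite{BS} and \cite{H}, we split $X$ into $I$ and $X\setminus I$. We do
so in the linear equations that determine the function $Kf$. The split is then
a reversible step, so it solves the equation $(Id-K_I)f=g$ outright, with
uniqueness. No kernels are composed or transposed, no Gram matrix appears, and
invertibility needs no argument of its own. On one level the saving over
(\ref{harnad}) is modest, since that computation is already short. On several
levels it is larger, because none of the four identities of \cite{H} is
needed.

The equations in question are standard. They say that $K$ is the projection
onto $\Phi$ along the annihilator of $\Psi$, see e.g.\ \cite[Lemma 4.2]{DK},
and they are known in numerical analysis as Petrov--Galerkin conditions. The
description of a projection by its range and null space was used by Bufetov
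\cite{Bu} in the Hermitian case, and by Claeys and Silva \cite{CS} for
biorthogonal ensembles, to identify the related operator
$\sqrt{1-w}\,K(Id-wK)^{-1}\sqrt{1-w}$; see also \cite[Section 4]{CC}. For
$w=\chi_I$ that operator lives on $X\setminus I$, whereas $L_I$ lives on $I$.

Section 2 contains the complete proof of Theorem \ref{main}. In Section 3 we
apply the same step to coupled ensembles. Section 4 comments on the
hypotheses.

\section{Proof by subtraction}

For $f\in L^2(I,\mu)$ put
$$
Kf=\sum_{j=1}^n\xi_j\int_I f\eta_j\,d\mu,\qquad
\wt Kf=\sum_{j=1}^n\wt\xi_j\int_I f\wt\eta_j\,d\mu .
$$
These are elements of $\Phi$, and their restrictions to $I$ are $K_If$ and
$\wt K_If$.

\begin{proof}[Proof of Theorem \ref{main}]
A function $u\in\Phi$ has coordinates $\int_Xu\eta_j\,d\mu$ in the basis
$\{\xi_j\}$ and coordinates $\int_{X\setminus I}u\wt\eta_j\,d\mu$ in the basis
$\{\wt\xi_j\}$. Therefore
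\begin{equation}
\label{chain}
\begin{aligned}
u=Kf
&\iff \int_Xu\psi\,d\mu=\int_If\psi\,d\mu
&&\text{for all }\psi\in\Psi\\
&\iff \int_{X\setminus I}u\psi\,d\mu=\int_I(f-u)\psi\,d\mu
&&\text{for all }\psi\in\Psi\\
&\iff u=\wt K(f-u|_I).
\end{aligned}
\end{equation}
The first and last steps compare coordinates, and the middle step subtracts
$\int_Iu\psi\,d\mu$. Reading (\ref{chain}) forwards with $u=Kf$, and backwards
with $u=\wt Kg$, we get for all $f,g\in L^2(I,\mu)$
$$
g=f-K_If\iff f=g+\wt K_Ig .
$$
Thus $Id-K_I$ has the inverse $Id+\wt K_I$, and
$L_I=(Id-K_I)^{-1}-Id=\wt K_I$.
\end{proof}

\section{Coupled ensembles}

We now turn to the setting of \cite{S} and \cite{H}, which includes random
matrices coupled in a chain. Let $H_l=L^2(X_l,\mu_l)$ for $l=1,\dots,m$, and
let $T_l:H_l\to H_{l+1}$, $l<m$, be bounded integral operators. Let
$\Phi\subset H_1$ and $\Psi\subset H_m$ be spanned by $\phi_1,\dots,\phi_n$
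and $\psi_1,\dots,\psi_n$. The ensemble has $n$ particles $x^{(l)}_k$ on each
level $X_l$, with joint density proportional to
$$
\det\bigl(\phi_j(x^{(1)}_k)\bigr)\cdot
\prod_{l=1}^{m-1}\det\bigl(T_l(x^{(l+1)}_j,x^{(l)}_k)\bigr)\cdot
\det\bigl(\psi_j(x^{(m)}_k)\bigr).
$$

By a weight $v=(v_1,\dots,v_m)$ we mean a bounded measurable function on each
level. It acts by multiplication on $H=H_1\oplus\dots\oplus H_m$. Given $v$,
put
$$
P_l=T_{l-1}v_{l-1}\cdots T_1v_1,\qquad
T_{lk}=T_{l-1}v_{l-1}\cdots T_{k+1}v_{k+1}T_k\quad(k<l),
$$
so that $P_1=Id$ and $T_{k+1,k}=T_k$. Call $v$ {\it nondegenerate} if $\Phi$
and $\Psi$ have bases $\{\xi^v_j\}_{j=1}^n$ and $\{\eta^v_j\}_{j=1}^n$ with
$\int_{X_m}(v_mP_m\xi^v_j)\,\eta^v_k\,d\mu_m=\delta_{jk}$. For such $v$ define
an operator $K^v$ in $H$ by
\begin{equation}
\label{EM}
(K^vf)_l=\sum_{j=1}^nP_l\xi^v_j
\int_{X_m}\Bigl(f_m+v_m\sum_{k<m}T_{mk}f_k\Bigr)\eta^v_j\,d\mu_m
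-\sum_{k<l}T_{lk}f_k .
\end{equation}
For $v=1$ its kernel is the correlation kernel of the ensemble \cite{EM},
\cite{J}. For $v_l=\chi_{X_l\setminus I_l}$ it is the same kernel with all
intermediate integrations restricted to the complements of the sets $I_l$.

\begin{lemma}
\label{equations}
Let $v$ be nondegenerate and let $u,f\in H$. Put $r=vu-f$. Then $u=K^vf$ if
and only if
\begin{equation}
\label{system}
u_1\in\Phi,\qquad u_{l+1}=T_lr_l\quad(l<m),\qquad
\int_{X_m}r_m\psi\,d\mu_m=0\quad\text{for all }\psi\in\Psi .
\end{equation}
\end{lemma}

\begin{proof}
By induction on $l$, the recursion in (\ref{system}) is equivalent to
$u_l=P_lu_1-\sum_{k<l}T_{lk}f_k$ for all $l$. Given this, the last condition
becomes
$$
\int_{X_m}(v_mP_mu_1)\,\eta^v_j\,d\mu_m=
\int_{X_m}\Bigl(f_m+v_m\sum_{k<m}T_{mk}f_k\Bigr)\eta^v_j\,d\mu_m,
\qquad j=1,\dots,n.
$$
For $u_1\in\Phi$, the left-hand side is the $j$th coordinate of $u_1$ in the
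basis $\{\xi^v_j\}$. So (\ref{system}) has exactly one solution $u$, namely
(\ref{EM}).
\end{proof}

\begin{theorem}[Soshnikov \cite{S}, Harnad \cite{H}]
\label{coupled}
Suppose that the weights $1$ and $1-w$ are nondegenerate, and let $K$ and
$\wt K$ be the corresponding operators (\ref{EM}). Then $Id-wK$ has the
inverse $Id+w\wt K$, and $\wt K=K(Id-wK)^{-1}$.
\end{theorem}

\begin{proof}
The system (\ref{system}) depends on $v$ and $f$ only through $r$, and
$$
u-f=(1-w)u-(f-wu).
$$
By Lemma \ref{equations}, $u=Kf$ is therefore equivalent to $u=\wt K(f-wu)$.
Take $u=Kf$ in one direction and $u=\wt Kg$ in the other. We find that
$g=f-wKf$ if and only if $f=g+w\wt Kg$, and that in this case $Kf=\wt Kg$.
\end{proof}

If $w_l=\chi_{I_l}$, then $Id-wK$ and $Id+w\wt K$ both preserve the subspace
$\bigoplus_lL^2(I_l,\mu_l)$. Restricting to it gives
$K_I(Id-K_I)^{-1}=\wt K_I$, the formula of \cite{S} for the Janossy kernel.
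General weights were introduced in \cite{H}. We have taken the $w_l$ and $T_l$
bounded in order to avoid questions about domains.

\section{Concluding remarks}

The proof in Section 2 uses no symmetry or positivity of $K$, and $I$ is an
arbitrary measurable set. The restrictions of the $\phi_j$ or the $\psi_j$ to
$I$ may be linearly dependent, as they are when $I$ has fewer than $n$ points.
Square integrability is not essential either. If only the products
$\phi_j\psi_k$ are integrable, the same proof applies with $L^2(I,\mu)$
replaced by the space of measurable $f$ on $I$ such that every $f\psi_k$ is
integrable over $I$.

Finally, (\ref{chain}) shows that Theorem \ref{main} covers every case in
which $L_I$ is defined. Suppose that the bases $\{\wt\xi_j\}$, $\{\wt\eta_j\}$
do not exist. Then the pairing of $\Phi$ and $\Psi$ over $X\setminus I$ is
degenerate, so some nonzero $u\in\Phi$ satisfies
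$\int_{X\setminus I}u\psi\,d\mu=0$ for all $\psi\in\Psi$. The first two
equivalences in (\ref{chain}) do not involve those bases, and for $f=u|_I$
they give $u=Kf$. Hence $f\ne0$ and $K_If=f$, so $Id-K_I$ is not invertible.

\end{document}
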